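\documentclass[prd,preprint]{revtex4-1}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{The tracker theorem for general quintessence potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a quintessence field with tracker parameter $\Gamma\ge 1$ and a large roll parameter
$\lambda$ forgets its initial conditions. The parameter $\Gamma$ need not be nearly constant, slowly
varying, convergent or bounded. The background equation of state may be any continuous function with
$0\le w_b\le 1/3$, and the gravity of the field is kept. While $\lambda$ is large, solutions enter an
explicit trapping region and then approach each other as a power of the scale factor, with constants
that are the same for all potentials and backgrounds. If $\lambda$ is unbounded, there is exactly one
tracker solution, and hence one $w_\phi-\Omega_\phi$ trajectory. Some restriction on the background is
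necessary: for $w_b$ close to $1$ we construct a potential with slowly varying $\Gamma>1$ for which
parametric resonance produces a continuum of trajectories.
\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion found with type Ia supernovae \cite{sn} may be driven by a rolling scalar
field, quintessence \cite{quint}. Such a model is most predictive when its present state does not depend
on the initial conditions. The scaling solutions of exponential potentials \cite{clw} and the tracking
solutions of inverse power-law potentials \cite{quint,ls,zws} have this property. For a general
potential $V(\phi)$, the question is phrased in terms of the roll parameter and the tracker parameter,
\begin{equation}
\lambda=-\frac{V_{,\phi}}{V},\qquad
\Gamma=\frac{VV_{,\phi\phi}}{V_{,\phi}^2}=1-\frac{\lambda_{,\phi}}{\lambda^2}.
\end{equation}

Steinhardt, Wang and Zlatev \cite{swz} found tracking for $\Gamma>1$ and nearly constant (see also
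\cite{rubano}). They argued that if $\Gamma$ varies significantly, the solutions do not converge to any
single solution. Ure\~na-L\'opez \cite{urena} restated the criterion in terms of large initial
$\lambda$. Gong \cite{gong} defined tracking by a common $w_\phi-\Omega_\phi$ trajectory, and proposed
that it occurs whenever $|\lambda|$ does not increase and is initially large enough. He supported this
with a qualitative argument and with numerical solutions for constant $\Gamma$. Later work treated
parametrized families of potentials \cite{roy} and gave accurate approximations \cite{au}. The closest
rigorous result we know is that of Alho, Uggla and Wainwright \cite{auw}. For a dust background and
$\phi\lambda\to p>0$ as $\phi\to0$, they showed that a unique tracker leaves a hyperbolic fixed point and
is shadowed by an open set of solutions. For the related radial elliptic equations, the uniqueness
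theorem of Miyamoto and Naito \cite{mn} also assumes that a growth exponent has a limit.

In this paper we prove that the common trajectory exists without any such assumption. There is then no
fixed point to expand about, so we compare solutions directly with each other, by the method of
contraction metrics \cite{lohmiller}. The theorem is stated at the end of Sec.~\ref{sec:tracker}. In
Sec.~\ref{sec:power} we apply it to modulated power-law potentials and show that it fails for stiff
backgrounds.

We set $8\pi G=1$ and consider a flat universe with
\begin{equation}
\label{eom}
3H^2=\rho_b+\rho_\phi,\qquad \rho_\phi=\tfrac12\dot\phi^2+V,\qquad
\ddot\phi+3H\dot\phi=\lambda V,\qquad \rho_b'=-3\gamma_b\rho_b .
\end{equation}
A prime denotes $d/dN$ with $N=\ln a$, and $\gamma=1+w$. We make two assumptions.
\begin{itemize}
\item[(V)] $V$ is twice continuously differentiable on $(\phi_0,\infty)$, where $\phi_0\ge-\infty$, and
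$V>0$, $\lambda>0$, $\Gamma\ge1$.
\item[(B)] $\rho_b(a)$ is a given function for $a>0$, with continuous $w_b(a)\in[0,1/3]$.
\end{itemize}
The mixture of radiation and matter used in \cite{gong} satisfies (B). We consider solutions that roll
downhill, $\dot\phi>0$. They keep doing so, because $a^3\dot\phi$ increases.

Let $x^2=\dot\phi^2/6H^2$, $y^2=V/3H^2$ and $\Omega_\phi=x^2+y^2$, and define
\begin{gather}
g=\frac{\lambda V}{H\dot\phi},\qquad h=\frac{\lambda\dot\phi}{H}=-(\ln V)',\qquad u=(\Gamma-1)h\ge0,\\
\label{eta}
\eta=3+\frac{H'}{H}=3y^2+\frac32(1-w_b)(1-\Omega_\phi).
\end{gather}
The positive variables $g$ and $h$ are analogues of the homology variables of stellar structure
\cite{chandra}. Since $(\ln\dot\phi)'=g-3$ and $(\ln\lambda)'=-u$, we have the exact equations
\begin{equation}
\label{gh}
g'=g(6-\eta-g-h-u),\qquad h'=h(g-\eta-u).
\end{equation}
We also use
\begin{equation}
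\label{dict}
R\equiv\frac hg=\frac{\dot\phi^2}{V}=2\,\frac{1+w_\phi}{1-w_\phi},\qquad
m\equiv gh=\frac{\lambda^2V}{H^2},\qquad
\Omega_\phi=\frac{h(2g+h)}{6\lambda^2}.
\end{equation}
In terms of the flow parameter $F=\gamma_\phi/(\lambda^2\Omega_\phi)$ \cite{cahn},
\begin{equation}
\label{Req}
R'/R=2g+h-6=6\,(1/\sqrt{3F}-1).
\end{equation}
The tracker condition $F=1/3$ of \cite{swz,gong} is therefore the line $2g+h=6$.

\section{Tracker solution}
\label{sec:tracker}

We first find a region of the $(g,h)$ plane that traps the solutions, and then a distance between
solutions that shrinks in this region. A constant is called universal if it depends neither on the
potential nor on the background. The letter $C$ denotes universal constants.

\subsection{Trapping region}
\label{sec:trap}

In this subsection we assume $\Omega_\phi\le10^{-3}$. With $v=u+\eta-1$, Eq.~(\ref{gh}) reads
\begin{equation}
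\label{ghv}
g'=g(5-g-h-v),\qquad h'=h(g-1-v).
\end{equation}
Equation (\ref{eta}) and $w_b\le1/3$ give $v\ge2y^2-x^2=y^2(2-R/2)$, so
\begin{equation}
\label{vbound}
v\ge-10^{-3}\ \text{ always},\qquad v\ge0\ \text{ if } R\le4 .
\end{equation}
Put $r=(5-g)/h$. For $g<5$, also put $z=1/r$ and $c=g(9-5z)/(5-g)$. From Eq.~(\ref{ghv}),
\begin{gather}
\label{req}
r'=g(1-2r)+r+\frac{5v}{h},\\
\label{ceq}
c'=g\left[5z^2-(13+2c)z+9+c+\frac{5(10z-9)}{(5-g)^2}\,v\right].
\end{gather}
Suppose that $1\le z\le2$ and $c\le0.32$. The terms without $v$ in the bracket decrease with $c$, so their
sum is at least $5z^2-13.64z+9.32\ge0.0175$. The coefficient of $v$ is positive. If $v<0$, then
$4g<h\le2(5-g)$, so $g<5/3$ and this coefficient is less than $5$. Hence
\begin{equation}
\label{cgrow}
c'\ge g/100\qquad\text{for } 1\le z\le2,\ c\le0.32 .
\end{equation}

Let $\widehat{\mathcal D}$ be the part of the strip $0<g<5$, $h>0$ where $r\ge1$ or $c\ge0.32$.
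Equivalently, $h\le h_+(g)$ with
\begin{equation}
h_+(g)=\max\{5-g,\ 9.64-1.864\,g-1.6/g\}\le\tfrac95(5-g).
\end{equation}
The trapping region is
\begin{equation}
\label{region}
\mathcal D=\{0<g<5,\quad 0<h\le h_+(g),\quad h\le12g\}.
\end{equation}
It contains all points with $g+h\le5$ and $R\le12$, and all points that satisfy the tracker condition with
$w_\phi\le2/3$. It lies in the closed triangle $\mathcal T$ with vertices $(0,0)$, $(5,0)$ and $(2/3,8)$.
In $\mathcal D$,
\begin{equation}
\label{Dbounds}
R\le12,\qquad m\le45/4,\qquad \Omega_\phi<14/\lambda^2 .
\end{equation}

No solution leaves $\widehat{\mathcal D}$. On the boundary $c=0.32$ this follows from Eq.~(\ref{cgrow}).
On the boundary $r=1$ we have $g\le10/27$ and $r'=1-g+5v/h>0$. Next, $h_+(g)<12g$ for $g\ge3/7$, and
$2g+h_+(g)$ is increasing and is less than $5.97$ at $g=3/7$. By Eq.~(\ref{Req}),
\begin{equation}
\label{Rfall}
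R'/R\le-0.03\qquad\text{in }\widehat{\mathcal D}\text{ when } R\ge12 .
\end{equation}
So no solution leaves $\mathcal D$.

We now show that every solution enters $\mathcal D$. The quantity $b=2g+h$ obeys $b'=g(10-b)-h-vb$. If
$v<0$, then $b<3h/2$ and $-vb<h$. Thus $b\le b_1\equiv\max\{b_i,10\}$, where $b_i$ is the initial value.
In particular $|R'/R|\le b_1$. The entry takes at most three stages.

(a) Suppose $r\le1/2$, that is, $b\ge10$. Then $g(1-2r)+r$ is at least $1/2$ if $g\ge1/2$, and at least
$4.5/h$ if $g<1/2$. Also $v<0$ requires $h>20/3$. In both cases $r'\ge4/b_1$, so $r$ reaches $1/2$ and
stays above it.

(b) Suppose $r\ge1/2$ and the solution is outside $\widehat{\mathcal D}$. Then $1<z\le2$, $c<0.32$ and
$g+h>5$. Now $v<0$ requires $h>4$, and Eq.~(\ref{req}) gives $r'\ge2/5-g$. With Eq.~(\ref{cgrow}) we get
$(r+100c)'\ge2/5$, while $r+100c<33$. At the start of this stage $c\ge-10/h\ge-2(1+1/R)$, and $R$ is
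bounded below because $|R'/R|\le b_1$. So this stage ends in a bounded time.

(c) In $\widehat{\mathcal D}$, Eq.~(\ref{Rfall}) brings $R$ down to $12$ in a bounded time.

We conclude that {\em as long as $\Omega_\phi\le10^{-3}$, the region $\mathcal D$ is forward invariant,
and data in a compact subset $\mathcal K$ of the quadrant $g,h>0$ enter $\mathcal D$ within a number of
e-folds $N_{\mathcal K}$ that depends only on $\mathcal K$.}

\subsection{Neighboring solutions}

Take a one-parameter family of solutions, and let $\delta$ be the derivative with respect to the parameter
at fixed $\phi$. Define $\theta=\delta N$ and $S=\delta\ln(a^3\dot\phi)$. We vary the equations
$dN/d\phi=H/\dot\phi$ and $d\ln(a^3\dot\phi)/d\phi=\lambda V/\dot\phi^2$, and use
$\delta\ln H=x^2(S-3\theta)-\frac32\gamma_b(1-\Omega_\phi)\theta$. The result is
\begin{equation}
\label{var}
\theta'=\eta\theta-(1-x^2)S,\qquad S'=2g(3\theta-S).
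\end{equation}
For $X=h\theta$ and $\Pi=hS$ this becomes
\begin{equation}
\label{XPi}
X'=(g-u)X-(1-x^2)\Pi,\qquad \Pi'=6gX-(g+\eta+u)\Pi .
\end{equation}
The variation of $\phi$ at fixed $N$ is $-\phi'\theta$, so $X$ is the variation of $\ln V$ at fixed $N$.

We measure the variation by
\begin{equation}
\label{Q}
Q=\frac{P^2+BX^2}{\sqrt m},\qquad P=\left(\tfrac32+\xi\right)X-\Pi,
\end{equation}
where
\begin{equation}
\xi=\frac{4g-h}{6},\qquad B=\frac{8+40g-3h+18gh+h^2}{36}>\frac17 .
\end{equation}
The factor $1/\sqrt m$ is suggested by the adiabatic invariant of an oscillator. The polynomials are
chosen so that $Q$ decreases however large $u$ is.

We first leave out the explicit term $x^2\Pi$ in Eq.~(\ref{XPi}). With $A=\frac32+\xi-g$,
Eqs.~(\ref{gh}) and (\ref{XPi}) give
\begin{gather}
X'=P-(A+u)X,\qquad P'=(A-\eta-u)P-(M+u\xi)X,\\
M=A^2-\tfrac13g^2+2g+\tfrac56gh-\tfrac32\eta,\qquad m'/m=6-2\eta-h-2u .
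\end{gather}
The omitted term adds $O(x^2)Q$ to $Q'$, uniformly on $\mathcal T$. Therefore
\begin{equation}
\label{Qprime}
Q'=-\frac{\mathcal A+u\,\mathcal B}{\sqrt m}+O(x^2)\,Q,
\end{equation}
with the quadratic forms
\begin{align}
\mathcal A={}&(\eta+\xi)P^2-2(B-M)PX\nonumber\\
&+\left[(6-\eta-h-\xi)B-g(6-\eta-g-h)B_{,g}-h(g-\eta)B_{,h}\right]X^2,\\
\mathcal B={}&P^2+2\xi PX+(B+gB_{,g}+hB_{,h})X^2 .
\end{align}
The form $\mathcal B$ is positive definite on $\mathcal T$, because
\begin{equation}
36\,(B+gB_{,g}+hB_{,h}-\xi^2)=16g(5-g)+62gh+2\left(h-\tfrac32\right)^2+\tfrac72 .
\end{equation}
The tracker parameter enters Eq.~(\ref{Qprime}) only through $u\mathcal B$. This is why only the sign of
$\Gamma-1$ matters.

For the other form, we write $216\,\mathcal A=D_1(6P)^2-2J(6P)X+D_2X^2$, where
\begin{align}
D_1={}&6\eta+4g-h,\\
J={}&54\eta-73+4g+15h+8g^2-16gh,\\
D_2={}&288-48\eta-32g-148h+80g^2+(70+108\eta)gh\nonumber\\
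&+(51+6\eta)h^2-72g^2h+2gh^2-5h^3 .
\end{align}
We claim that $\mathcal A$ is positive definite on $\mathcal T$ for $1\le\eta\le3/2$. It is affine in
$\eta$, so it is enough to treat $\eta=1$ and $\eta=3/2$. On $\mathcal T$ we have $D_1\ge2/3$, and it
remains to show that $D_1D_2-J^2>0$. The points of $\mathcal T$ are
\begin{equation}
\label{bary}
g=5\zeta_1+2\zeta_2,\qquad h=24\zeta_2,\qquad \zeta_0+\zeta_1+3\zeta_2=1,\qquad \zeta_k\ge0 .
\end{equation}
We use the third relation to write $D_1D_2-J^2$ as a homogeneous quartic in the $\zeta_k$. Its
coefficients are the integers in Table~\ref{tab}.

\begin{table}[htp]
\caption{The coefficient of $\zeta_0^{4-i-j}\zeta_1^i\zeta_2^j$ in $D_1D_2-J^2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{crrcrr}
$(i,j)$ & $\eta=1$ & $\eta=3/2$ & $(i,j)$ & $\eta=1$ & $\eta=3/2$\\
\hline
(0,0) & 1079 & 1880 & (1,2) & 1859036 & 2981600\\
(1,0) & 8916 & 10080 & (0,3) & 104660 & 304064\\
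(0,1) & 1396 & $-19328$ & (4,0) & 13679 & 7640\\
(2,0) & 36274 & 30160 & (3,1) & 152396 & 306752\\
(1,1) & 31988 & 173696 & (2,2) & $-510302$ & 595120\\
(0,2) & 98938 & 72880 & (1,3) & 1357660 & 3191104\\
(3,0) & 82116 & 69600 & (0,4) & 11783 & 220088\\
(2,1) & 246988 & 563776 & & &
\end{tabular}
\end{ruledtabular}
\end{table}

Each quartic has a single negative coefficient. We group it with two other terms,
\begin{align}
\eta=1:&\qquad \zeta_1\zeta_2\,(152396\,\zeta_1^2-510302\,\zeta_1\zeta_2+1357660\,\zeta_2^2),\\
\eta=3/2:&\qquad \zeta_0^2\,(1880\,\zeta_0^2-19328\,\zeta_0\zeta_2+72880\,\zeta_2^2).
\end{align}
Both brackets have negative discriminant, and all pure fourth powers have positive coefficients. This
proves the claim.

By Eq.~(\ref{eta}), $\eta$ lies within $3\Omega_\phi/2$ of the interval $[1,3/2]$, and
$x^2\le\Omega_\phi$. Since $\mathcal T$ is compact, there are universal constants $0<\kappa\le1/2$ and
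$0<\Omega_*\le10^{-3}$ such that
\begin{equation}
\label{contract}
Q'\le-2\kappa Q\qquad\text{for }(g,h)\in\mathcal D,\ \Omega_\phi\le\Omega_* .
\end{equation}

\subsection{The common trajectory}

Let $\lambda_*=\sqrt{14/\Omega_*}$, and let $\phi_i$ be a point with $\lambda(\phi_i)\ge4\lambda_*$. Let
$\phi_*$ be the last point at which $\lambda=\lambda_*$. We define two scale factors by
\begin{equation}
\label{times}
\rho_b(a_i)=\lambda^2(\phi_i)V(\phi_i),\qquad \rho_b(a_*)=\lambda_*^2V(\phi_*),
\end{equation}
with $a_*=\infty$ if $\lambda\ge\lambda_*$ everywhere. Since $\rho_b$ falls no faster than $a^{-4}$, we
have $a_*\ge2a_i$.

By Eq.~(\ref{dict}), each point of $\mathcal D$ fixes $H$, $\dot\phi$ and $\rho_b$ at $\phi=\phi_i$, and so
it fixes a solution. At that moment $\rho_b=3(1-\Omega_\phi)\lambda^2V/m\ge\rho_b(a_i)/4$, so the solution
passes $\phi_i$ before $a=2a_i$. It then stays in $\mathcal D$, with $\Omega_\phi<\Omega_*$, until $a_*$.
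Indeed, it cannot leave $\mathcal D$ before $\Omega_\phi$ reaches $\Omega_*$. In $\mathcal D$,
Eq.~(\ref{Dbounds}) gives $\Omega_\phi<\Omega_*$ if $\lambda\ge\lambda_*$. If $\lambda<\lambda_*$, then
$\rho_\phi\le7V(\phi_*)$, so $\Omega_\phi\le7/\lambda_*^2<\Omega_*$ for $a\le a_*$.

The region $\mathcal D$ has a finite diameter in the metric $Q$. At fixed $\phi$, the Friedmann equation
gives
\begin{equation}
\label{conv}
\theta=\frac{\delta\ln m+x^2\,\delta\ln R}{3\gamma_b(1-\Omega_\phi)},\qquad
S=3\theta+\tfrac12\,\delta\ln R .
\end{equation}
Since $h^2=Rm$, it follows that
\begin{equation}
\label{length}
\sqrt Q\le C\,R^{1/2}m^{1/4}\left(|\delta\ln m|+|\delta\ln R|\right).
\end{equation}
Given two points of $\mathcal D$, we join each of them along its ray $R={\rm const}$ to the line $g+h=1$,
and we join the two ends along that line. This path lies in $\mathcal D$, because $c$ increases toward the
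origin along a ray when $z\ge1$, as the coefficient of $v$ in Eq.~(\ref{ceq}) shows. On the line,
$|d\ln m|\le|d\ln R|$. The integrals $\int m^{1/4}d\ln m$ and $\int R^{1/2}d\ln R$ converge at zero. So the
length of the path is at most $C$.

Now take two solutions that pass $\phi_i$ in $\mathcal D$, and connect them by the family of solutions
given by this path. Put $L=\ln(V_2/V_1)$ and $Z=\ln(\rho_{\phi2}/\rho_{\phi1})$, both at equal $a$. Then
$L$ is the integral of $X$ over the family. In $\mathcal D$ we have $|X|+|\Pi|\le C\sqrt Q$, so by
Eq.~(\ref{contract}) the integral of $|X|+|\Pi|$ is at most $C(a_i/a)^\kappa$ for $2a_i\le a\le a_*$.
After $a_*$ we still have $g\le6$, because $\eta\ge0$ in Eq.~(\ref{gh}). Equation (\ref{XPi}) then shows
that $|X|+|\Pi|$ grows no faster than $a^{42}$. Hence, for all $a\ge2a_i$,
\begin{equation}
\label{eps}
|L|\le C\,\mathcal E(a),\qquad
\mathcal E(a)=\left(\frac{a_i}{a}\right)^{\kappa}\max\left\{1,\left(\frac{a}{a_*}\right)^{43}\right\}.
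\end{equation}
The conservation law $\rho_\phi'=-6(\rho_\phi-V)$ and the mean value theorem give $Z'=\nu(L-Z)$, where
$\nu$ lies between the two values of $6V/\rho_\phi$. Thus $\nu>0$ always, and $\nu\ge6/7>\kappa$ until
$a_*$. At $a=2a_i$ we have $|Z|\le|L|+\ln7$. Integrating, we get $|Z|\le C\mathcal E(a)$. Since
$w_\phi=1-2V/\rho_\phi$ and $\Omega_\phi=\rho_\phi/(\rho_\phi+\rho_b)$,
\begin{equation}
\label{main}
|w_{\phi1}-w_{\phi2}|+\left|\ln\frac{\Omega_{\phi1}}{\Omega_{\phi2}}\right|
\le2|L-Z|+|Z|\le C\,\mathcal E(a).
\end{equation}

Suppose from now on that $\lambda\to\infty$ as $\phi\to\phi_0$. Then $a_i\to0$ as $\phi_i\to\phi_0$, while
$a_*$ stays fixed. To construct the tracker, start solutions with $(g,h)=(1,4)$ at a sequence of points
$\phi_n$ decreasing to $\phi_0$. For large $n$, the $n$th solution reaches a given $\phi_i$ inside
$\mathcal D$. Otherwise it would keep $\Omega_\phi<\Omega_*$ and $\rho_\phi\ge V(\phi_i)$ forever, although
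$\rho_b\to0$. By the bounds on $L$ and $Z$, the functions $\ln V$ and $\ln\rho_\phi$ converge uniformly on
bounded intervals of $N$. For $a\le a_*$, the bound on $m$ keeps $\phi(N)$ away from $\phi_0$, and
$\dot\phi^2\le12V$ gives
\begin{equation}
\label{past}
\phi(N)\le\phi_i+\sqrt{12V(\phi_i)}\int_{-\infty}^N\sqrt{3/\rho_b}\;dN .
\end{equation}
So $\phi$ and $\dot\phi$ converge to a solution of Eq.~(\ref{eom}). It has $\dot\phi>0$, since
$a^3\dot\phi$ is nonnegative and strictly increasing, and it lies in $\mathcal D$ for $a\le a_*$. Because
$\phi_i$ is arbitrary in Eq.~(\ref{past}), it has $\phi\to\phi_0$ as $a\to0$. Two solutions with these
properties obey the bound (\ref{eps}) with arbitrarily small $a_i$, so they coincide.

Finally, start a solution at $\phi_i$ with $(g,h)$ in any fixed compact set $\mathcal K$, and let
$\phi_i\to\phi_0$. The initial $\Omega_\phi$ tends to zero by Eq.~(\ref{dict}), and $\rho_\phi/\rho_b$
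grows no faster than $a^4$. During the first $N_{\mathcal K}$ e-folds, therefore, $\Omega_\phi$ and
$\phi'\le\sqrt{6\Omega_\phi}$ tend to zero uniformly. By Sec.~\ref{sec:trap}, the solution enters
$\mathcal D$ at a point that tends to $\phi_0$. We apply Eq.~(\ref{main}) at that point to this solution
and the tracker. This completes the proof of the following result.

\medskip
\noindent{\bf Tracker theorem.}
{\em There are universal positive constants $\lambda_*$, $\kappa$ and $C$ such that the following holds
under assumptions (V) and (B).}

{\em (i) Any two solutions that lie in $\mathcal D$ when they pass a point $\phi_i$ with
$\lambda(\phi_i)\ge4\lambda_*$ satisfy Eq.~(\ref{main}) for all $a\ge2a_i$. In particular, their
difference is at most $C(a_i/a)^\kappa$ until $a_*$. This covers all solutions that satisfy the tracker
condition at $\phi_i$ with $w_\phi\le2/3$.}

{\em (ii) If $\lambda\to\infty$ as $\phi\to\phi_0$, exactly one solution comes from $\phi_0$ and lies in
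$\mathcal D$ at all sufficiently early times. We call it the tracker.}

{\em (iii) In that case, let the initial values of $w_\phi$ and $\lambda^2\Omega_\phi$ range over any
compact subsets of $(-1,1)$ and $(0,\infty)$. As the initial $\lambda$ tends to infinity, $w_\phi(a)$ and
$\Omega_\phi(a)$ converge to those of the tracker, uniformly in these data and on every bounded interval
of $\ln a$. The interval may extend into the era of dark energy domination.}

\section{Modulated power-law potentials}
\label{sec:power}

\subsection{Radiation and matter}

Consider, for $\phi>0$ and positive $n$, $k$ and $\epsilon$, the potential
\begin{equation}
V=V_0\,\phi^{-n}\exp(\epsilon\sin\psi),\qquad \psi=k\ln\phi .
\end{equation}
It has
\begin{equation}
\lambda=\frac{n-\epsilon k\cos\psi}{\phi},\qquad
\Gamma-1=\frac{n-\epsilon k\cos\psi-\epsilon k^2\sin\psi}{(n-\epsilon k\cos\psi)^2}.
\end{equation}
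The theorem gives a unique tracker whenever $\epsilon k\sqrt{1+k^2}\le n$. At equality and for large $k$,
$\Gamma-1$ oscillates rapidly between $0$ and about $2/n$. The slow variation condition of \cite{swz}
fails, and the limit of $\phi\lambda$ required in \cite{auw} does not exist.

More generally, $\Gamma\ge1$ means that $\ln V$ is convex, and this property is preserved under sums and
products. So (V) holds for every positive combination of inverse powers, decreasing exponentials and their
products.

\subsection{Stiff background}

We now show that assumption (B) cannot be weakened to $w_b<1$. Let $w_b$ be constant, and put
$\eta_b=\frac32(1-w_b)$, $s=\lambda^{-2}$ and $\ell=-\ln V$. Then
\begin{equation}
\label{ssys}
\eta=\eta_b\left[1-\tfrac16sh(2g+h)\right]+sgh,\qquad \ell'=h,\qquad \frac{ds}{d\ell}=2(\Gamma-1)s .
\end{equation}
If $\Gamma$ is smooth and periodic in $\ell$, Eqs.~(\ref{gh}) and (\ref{ssys}) form a smooth periodic
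system for $(g,h,s)$, with $\ell$ as the time. The plane $s=0$ is invariant.

We choose $\Gamma$ so that this plane contains an unstable periodic orbit. Let $\omega>0$ be small, and put
$\eta_b=\omega^2/12$, that is, $w_b=1-\omega^2/18$. With $\tau=\omega N$ and $f=1+\epsilon\cos2\tau$,
define
\begin{equation}
R=\frac{36}{\omega^2f},\qquad g=\frac{6+R'/R}{2+R},\qquad h=Rg,\qquad u=g-\eta_b-\frac{h'}{h}.
\end{equation}
These periodic functions solve Eq.~(\ref{gh}) with $\eta=\eta_b$ exactly. Their expansions, which may be
differentiated in $\tau$, are
\begin{gather}
g=\tfrac16\omega^2f+O(\omega^3),\qquad h=6-\omega(\ln f)_{,\tau}+O(\omega^2),\\
u=\tfrac16\omega^2\left[f-\tfrac12+(\ln f)_{,\tau\tau}\right]+O(\omega^3).
\end{gather}
Fix a small $\epsilon>0$ for which the bracket is positive and $f>1/2$. For small $\omega$, the function
$\Gamma=1+u/h$ is then greater than $1$ and periodic in $\ell=\int h\,dN$. Integrating
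$d\ln\lambda/d\ell=1-\Gamma$ and $d\phi/d\ell=1/\lambda$ gives a potential that satisfies (V). It is an
inverse power of $\phi$ times a periodic function of $\ln\phi$. On the orbit, $\Gamma-1=O(\omega^2)$ and
$|\Gamma'|/(\Gamma-1)=O(\omega)$, so $\Gamma$ is as nearly constant as we wish in the sense of \cite{swz}.

Variations within the plane $s=0$ obey Eq.~(\ref{var}) with $x=0$, which gives
\begin{equation}
\theta''+(2g-\eta_b)\theta'+2g(3-\eta_b)\theta=0 .
\end{equation}
As $\omega\to0$, this tends to the Mathieu equation $\theta_{,\tau\tau}+(1+\epsilon\cos2\tau)\theta=0$.
For small $\epsilon>0$ that equation lies inside its first instability band, with Floquet multipliers
$-\exp[\pm\pi\epsilon/4+O(\epsilon^2)]$ \cite{ll}. By continuity, for small $\omega$ our orbit has one
multiplier below $-1$ and one in $(-1,0)$. The third multiplier, which belongs to $s$, exceeds $1$ by
Eq.~(\ref{ssys}).

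The orbit is thus a hyperbolic fixed point of the period map. By the unstable manifold theorem, it has a
two-dimensional unstable manifold, which is transverse to $s=0$. This manifold meets each plane $s=s_1$,
with small $s_1>0$, in a curve. We take for $s_1$ one of the values that $\lambda^{-2}$ has on the
section of the period map. Each point of the curve then gives an exact solution of Eq.~(\ref{eom}), with
the same potential and the same background. All these solutions approach the periodic orbit as $a\to0$.
Since $R$ oscillates on the orbit, each of them satisfies the tracker condition at arbitrarily large
$\lambda$ and arbitrarily small $\Omega_\phi$.

Their $w_\phi-\Omega_\phi$ trajectories are nevertheless all different. Near the orbit,
$1-w_\phi\approx\omega^2f/9>1-w_b$, so $\Omega_\phi'=3(w_b-w_\phi)\Omega_\phi(1-\Omega_\phi)$ is positive.
The function $w_\phi(\Omega_\phi)$ therefore determines $w_\phi'$, and hence $\lambda$ by
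Eq.~(\ref{Req}). It then determines $(g,h)$ at $s=s_1$, which is the point of the curve. So there is a
continuum of trajectories, and raising the initial $\lambda$ does not remove it.

\section{Discussion and Conclusions}

For backgrounds between matter and radiation, $\Gamma\ge1$ and an unbounded roll parameter are sufficient
for a unique attracting $w_\phi-\Omega_\phi$ trajectory. This proves the existence of the common trajectory
proposed in \cite{gong}, and adds a bound on the approach to it that is uniform over all such potentials.
It also shows that the near constancy of $\Gamma$, regarded as necessary in \cite{swz}, is not needed for
convergence. It is needed only for the familiar estimate $\gamma_\phi\approx\gamma_b/(2\Gamma-1)$, which
we do not claim in general. Compared with \cite{auw}, the theorem requires no asymptotic form of the
potential, allows a varying $w_b$, and is not confined to a neighborhood of the tracker. On the other hand,
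\cite{auw} allows $\lambda$ to be nonmonotonic away from $\phi=0$.

The result has limits. We have shown that $\kappa$, $C$ and $\lambda_*$ are universal, but we have not
evaluated them. The exponent cannot exceed $1/2$, which is the decay rate for a steep exponential potential
in radiation \cite{clw}. The factor in Eq.~(\ref{eps}) that covers $a>a_*$ is very crude, and it serves
only to show that the amplification at late times does not depend on the initial point. The theorem also
does not exclude the known overshoot \cite{swz}, in which a field with a large initial
$\lambda^2\Omega_\phi$ crosses the whole steep part of the potential before it enters $\mathcal D$.

The stiff example shows that $\Gamma>1$ alone does not imply tracking, even when $\Gamma$ varies slowly.
The damping supplied by the background must overcome parametric resonance, and Eq.~(\ref{contract}) shows
that it always does so in $\mathcal D$ for $0\le w_b\le1/3$ and small $\Omega_\phi$. When $\lambda$ itself
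oscillates, so that $\Gamma<1$ part of the time, period doubling and chaos have been found numerically even
in these backgrounds \cite{tian}. The value of $w_b$ between $1/3$ and $1$ at which the tracker theorem
first fails remains to be determined.

\end{document}
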